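\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\title{A Center Manifold in an Explicit Domain around $L_1$ in the Spatial Restricted Three Body Problem, for Every Mass Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a center manifold theorem for systems with an integral of motion, in domains which need not be products and need not be close to the manifold. The manifold is unique, $C^1$ and normally hyperbolic. We apply the theorem, without computer assistance, to the point $L_1$ of the spatial Restricted Three Body Problem. Let $\gamma$ be the distance from $L_1$ to the smaller primary. For every mass ratio and every energy between $H(L_1)$ and $H(L_1)+\gamma^2/5$, the orbits confined to an explicit region around $L_1$ form a normally hyperbolic three-sphere.
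\end{abstract}

\noindent\textbf{Key words.} center manifolds, normal hyperbolicity, isolating blocks, cone conditions, restricted three-body problem.

\noindent\textbf{AMS subject classifications.} 37D10, 37B30, 37N05, 70F07.

\section{Introduction}

The passage of orbits near a saddle-center equilibrium is governed by its center manifold. Local theory provides this manifold for energies which exceed that of the equilibrium by an unspecified small amount. Capi\'nski and Rold\'an \cite{CR} gave a criterion which makes the amount explicit. They enclose an approximate manifold in a thin product of balls and conclude that the enclosure contains a unique Lipschitz invariant graph. With a normal form and interval arithmetic they verified the criterion at the point $L_1$ of the planar Restricted Three Body Problem (RTBP), for the Sun--Earth mass ratio.

In this paper we weaken the assumptions of their theorem and strengthen its conclusion. The product of balls is replaced by an isolating block inside an energy sublevel set, subject to one sign condition on its exit and entrance sets. The manifold is shown to be $C^1$ and normally hyperbolic. Around an equilibrium of a Hamiltonian system it is a symplectic ball whose energy levels are spheres, and with two degrees of freedom it is analytic.

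The weaker assumptions can be verified by hand in the RTBP, and this is the principal contribution of the paper. Theorem \ref{th:rtbp} treats the \emph{spatial} problem, for \emph{all} mass ratios $\mu\in(0,1/2]$, in the range
\[
H<H(L_1)+\gamma^2/5,
\]
where $\gamma$ is the distance from $L_1$ to the smaller primary. For the Sun--Earth system the interval above $H(L_1)$ is more than six times longer than the one in \cite{CR}. The main observation is that one quadratic form, independent of $\mu$, satisfies the cone conditions in a large region. We are not aware of an earlier explicit energy range for the four dimensional center manifold, for any mass ratio.

Before reviewing the literature we fix the object of study.

\begin{definition}
Let $\Phi$ be a flow with an integral $H$, let $N$ be a compact set and let $h\in\R$. The \emph{trapped set} of $N$ below the energy $h$ is
\[
\Lambda=\{p:\ H(p)<h,\ \Phi(t,p)\in N\text{ for all }t\in\R\}.
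\]
If $\Lambda$ is a manifold which contains an equilibrium and is tangent there to the center subspace, we call it the \emph{center manifold in $N$}.
\end{definition}

The combination of isolating blocks and cones goes back to Conley and McGehee \cite{Co,McG}; a $C^1$ version is given in \cite[Appendix C]{KZ}. Capi\'nski and Zgliczy\'nski \cite{CZ15,CZ17} obtained $C^k$ manifolds from explicit rate conditions. The theorems in \cite{KZ,CZ15,CZ17} are set in products or disc bundles over a given base. Bonatti and Crovisier \cite{BC} characterize the partially hyperbolic sets which are \emph{contained} in a locally invariant center manifold, whereas we need the trapped set to \emph{be} a manifold. We borrow several known tools: indefinite quadratic forms as a test of domination \cite{Wo}, the description of invariant subspaces by weighted integrals, in the spirit of \cite{Sm}, and the symplectic symmetry of dominated splittings \cite{BV}.

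For the RTBP the local picture is due to Moser \cite{Mo} and Conley \cite{Co68}. Conley's blocks, bounded by walls in configuration space, can be continued far from the equilibrium (see \cite{Moe} and the references there), but a block alone does not show that its invariant set is a manifold. Individual families of periodic orbits have been validated by computer beyond our energy range: planar Lyapunov orbits for the Sun--Jupiter mass ratio in \cite{Ca}, and halo orbits for a range of masses in \cite{WW}. These families do not fill the four dimensional manifold, which has been explored numerically in \cite{JM}. Recently Liu and Salom\~ao \cite{LS} described the global planar dynamics up to slightly above the second critical energy, for sufficiently small $\mu$.

Section \ref{sec:setup} contains the assumptions and the main theorem. In Section \ref{sec:top} we show by a topological argument that the trapped set is a Lipschitz graph, and in Section \ref{sec:proof} we complete the proof. Section \ref{sec:rtbp} is devoted to the RTBP, and Section \ref{sec:closing} to what remains open. Bounds on the mass parameters are proved in the Appendix.

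\section{Setup}\label{sec:setup}

Consider an equation $p'=F(p)$, where $F$ is of class $C^1$ on an open subset of $\R^n$. We denote its local flow by $\Phi(t,p)=\Phi_t(p)$. We assume that there is a continuous integral of motion $H$, called the energy.

\subsection{Aligned blocks}

We write $p=(\theta,p_u,p_s)\in\R^c\times\R^u\times\R^s$, with $c,u,s\ge1$. As in \cite{CR}, these coordinates may come from a preliminary change of variables, and cones are described by the forms
\begin{align*}
Q_h(p)&=-\|\theta\|^2+\alpha_h\|p_u\|^2-\beta_h\|p_s\|^2,\\
Q_v(p)&=-\|\theta\|^2-\alpha_v\|p_u\|^2+\beta_v\|p_s\|^2.
\end{align*}
We assume that $\alpha_h\ge\alpha_v>0$ and $\beta_v\ge\beta_h>0$, so that
\begin{equation}\label{eq:sum}
Q_h(p)+Q_v(p)\ge-2\|\theta\|^2.
\end{equation}
The same letters denote the associated symmetric bilinear forms. The exit and entrance sets of a compact set $N$ are
\begin{align*}
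N^-&=\{p\in N:\ \Phi([0,t],p)\not\subset N\text{ for all }t>0\},\\
N^+&=\{p\in N:\ \Phi([-t,0],p)\not\subset N\text{ for all }t>0\}.
\end{align*}

\begin{definition}
A compact set $N\subset\{H\le h\}$ is an \emph{aligned block} at energy $h$ if:
\begin{enumerate}
\item[(B1)] The sets $N^\pm$ are closed, and each point of $N\setminus(N^-\cup N^+)$ with $H<h$ is an interior point of $N$.
\item[(B2)] There are continuous maps $\nu^-:N^-\to S^{u-1}$ and $\nu^+:N^+\to S^{s-1}$ such that for all $p\in N$
\begin{align*}
\langle\nu^-(q),q_u-p_u\rangle>0&\quad\text{if }q\in N^-\text{ and }Q_h(q-p)>0,\\
\langle\nu^+(q),q_s-p_s\rangle>0&\quad\text{if }q\in N^+\text{ and }Q_v(q-p)>0.
\end{align*}
\end{enumerate}
\end{definition}

For $u=1$ the map $\nu^-$ divides the exit set into a right part and a left part. Condition (B2) then says that the right half of an unstable cone never meets the left part, and conversely.

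\subsection{Bounds on the vector field and the main result}

\begin{definition}
The field $F$ satisfies the \emph{cone conditions} on a set $\cD$ if for each $p\in\cD$ there are $\kappa_h,\kappa_v>0$ such that for all $v\ne0$
\begin{equation}\label{eq:cone}
Q_h(v,DF(p)v)>\kappa_hQ_h(v),\qquad -Q_v(v,DF(p)v)>\kappa_vQ_v(v).
\end{equation}
\end{definition}

\begin{theorem}[Main Theorem]\label{th:main}
Let $N$ be an aligned block at energy $h$, and let $F$ satisfy the cone conditions on a compact convex set $\cD\supset N$. Let $\Lambda$ be the trapped set of $N$ below the energy $h$.
\begin{enumerate}
\item $\Lambda$ is the graph of a Lipschitz, $C^1$ function $\chi:\Theta\to\R^u\times\R^s$ over an open, possibly empty, set $\Theta\subset\R^c$.
\item $\Lambda$ is normally hyperbolic. Precisely, there are a continuous invariant splitting $\R^n=E^u\oplus E^c\oplus E^s$ over $\Lambda$, with $E^c=T\Lambda$, and constants $L,\delta>0$, such that for $t\ge0$ and unit vectors $v^i\in E^i_p$
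\begin{align*}
L\|D\Phi_tv^u\|&\ge e^{\delta t}\max(1,\|D\Phi_tv^c\|),\\
L\|D\Phi_{-t}v^s\|&\ge e^{\delta t}\max(1,\|D\Phi_{-t}v^c\|).
\end{align*}
\end{enumerate}
Suppose in addition that $u=s$, that $H$ is $C^2$, and that $\omega(F,\cdot)=dH$ for a smooth symplectic form $\omega$. Suppose that $F$ has exactly one zero $p_0$ in $N\cap\{H<h\}$, and that $DF(p_0)$ is invertible.
\begin{enumerate}
\setcounter{enumi}{2}
\item $\Lambda$ is the center manifold of $p_0$ in $N$. It is symplectic and homeomorphic to an open ball, and $H|_\Lambda$ has a strict global minimum at $p_0$. For $H(p_0)<h'<h$ the set $\Lambda\cap\{H=h'\}$ is $C^1$ diffeomorphic to $S^{c-1}$.
\item If $n=4$ and $H,\omega$ are real analytic, then $\chi$ is real analytic.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{th:main} contains the main theorem of \cite{CR} (Theorem 2.4 there). Under their assumptions let $\cD=\bar B_c^R\times\bar B_u^r\times\bar B_s^r$ be their enclosure and put $N=\cD\cap\{H\le h\}$. Their energy inequality keeps $N$ away from $\|\theta\|=R$. Their covering inequalities make $F$ point strictly outwards on $\|p_u\|=r$ and strictly inwards on $\|p_s\|=r$. Thus (B1) and (B2) hold, with $\nu^-(q)=q_u/r$ and $\nu^+(q)=q_s/r$. The inequalities (\ref{eq:cone}) are derived in the proof of their Lemma 4.3. Finally, $\Theta$ contains their ball $\bar B_c^{R-v}$ by Remark \ref{rem:fiber}. So their manifold is $C^1$ and normally hyperbolic with no further assumptions.
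\end{remark}

\begin{remark}
No disc which spans the exit set is required to lie in $N$. We may therefore use the inequality $H\le h$ in every estimate on the boundary of the block. The base $\Theta$ is not prescribed either; in the Hamiltonian case its topology is part of the conclusion.
\end{remark}

\section{Topological construction of the manifold}\label{sec:top}

In this section and the next we work under the assumptions of Theorem \ref{th:main}. Every statement about $Q_h$ has a counterpart for $Q_v$, obtained by reversing time. Let $W^{cs}$ be the set of points whose forward orbit lies in $N$, and $W^{cu}$ the set of points whose backward orbit lies in $N$.

\begin{lemma}\label{lem:two}
There are $\varepsilon\in(0,\min(\alpha_v,\beta_h))$ and a continuous function $\kappa:\cD\to(0,\infty)$ such that each of the forms $Q=Q_h$ and $Q=Q_h\pm\varepsilon\|\cdot\|^2$ satisfies
\begin{equation}\label{eq:unif}
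Q(v,DF(p)v)\ge\kappa(p)Q(v)+\varepsilon\|v\|^2\qquad\text{for }p\in\cD,\ v\in\R^n.
\end{equation}
If $p\ne q$ and $Q(q-p)\ge0$, then $Q(\Phi_tq-\Phi_tp)>0$ for $t>0$ as long as both orbits stay in $N$, and one of them eventually leaves $N$. In particular
\begin{equation}\label{eq:lip}
Q_h(q-p)\le-\varepsilon\|q-p\|^2\qquad\text{for }p,q\in W^{cs}.
\end{equation}
\end{lemma}

\begin{proof}
A rate $\kappa_h$ which works at $p$ works near $p$, and (\ref{eq:cone}) is affine in the rate. A partition of unity gives a continuous rate $\kappa$, and compactness gives (\ref{eq:unif}) for small $\varepsilon$.

Let $d=\Phi_tq-\Phi_tp$. We average (\ref{eq:unif}) over the segment between the two points, which lies in $\cD$. This gives
\[
\tfrac12\tfrac{d}{dt}Q(d)\ge\bar\kappa(t)Q(d)+\varepsilon\|d\|^2,\qquad\bar\kappa\ge\min\kappa>0.
\]
Hence $Q(d)$ is positive for $t>0$ and grows exponentially. This cannot continue forever in the bounded set $N$.
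\end{proof}

We use Wa\.zewski's theorem in the following form \cite[Chapter II]{Co}. If $N$ is compact and $N^-$ is closed, then $N\setminus W^{cs}$ is open in $N$, the exit time $\tau(q)=\sup\{t:\Phi([0,t],q)\subset N\}$ is continuous on this set, and $\Phi(\tau(q),q)\in N^-$. Consequently the map
\[
\psi:N\setminus W^{cs}\to S^{u-1},\qquad\psi(q)=\nu^-(\Phi(\tau(q),q)),
\]
is continuous.

\begin{lemma}\label{lem:graph}
$\Lambda$ is the graph of a Lipschitz function over an open set $\Theta\subset\R^c$.
\end{lemma}

\begin{proof}
By (\ref{eq:sum}), (\ref{eq:lip}) and the counterpart of (\ref{eq:lip}), any $p,q\in\Lambda$ satisfy $\varepsilon\|q-p\|^2\le\|\theta(q)-\theta(p)\|^2$. So $\Lambda$ is a Lipschitz graph over its projection $\Theta$. It remains to show that $\Theta$ is open.

Fix $p=(\bar\theta,\bar p_u,\bar p_s)\in\Lambda$. It belongs to neither of $N^\pm$, so it is interior to $N$. Take a small $r>0$ and put $q_w=p+(0,rw,0)$ for $w\in S^{u-1}$. By Lemma \ref{lem:two} we have $q_w\notin W^{cs}$, and the difference
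\[
d(t,w)=\Phi(t\tau(q_w),q_w)-\Phi(t\tau(q_w),p),\qquad0\le t\le1,
\]
satisfies $Q_h(d)>0$. Its component $d_u$ therefore never vanishes. We have $d_u(0,w)=rw$, and $\langle\psi(q_w),d_u(1,w)\rangle>0$ by (B2). Thus $w\mapsto\psi(q_w)$ is homotopic to the identity of $S^{u-1}$.

The same holds after a small translation of the sphere $\{q_w\}$. Such a map does not extend to the disc, so every translated disc meets $W^{cs}$. By (\ref{eq:lip}) it does so once. We obtain a function $p_u=w^{cs}(\theta,p_s)$, defined near $(\bar\theta,\bar p_s)$, whose graph lies in $W^{cs}$ and passes through $p$. Reversing time gives a function $p_s=w^{cu}(\theta,p_u)$ with graph in $W^{cu}$. By (\ref{eq:lip}) their increments satisfy
\begin{align*}
\alpha_h\|\Delta w^{cs}\|^2&\le\|\Delta\theta\|^2+(\beta_h-\varepsilon)\|\Delta p_s\|^2,\\
\beta_v\|\Delta w^{cu}\|^2&\le\|\Delta\theta\|^2+(\alpha_v-\varepsilon)\|\Delta p_u\|^2.
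\end{align*}
Since $(\beta_h-\varepsilon)(\alpha_v-\varepsilon)<\alpha_h\beta_v$, the map $p_u\mapsto w^{cs}(\theta,w^{cu}(\theta,p_u))$ is a contraction, uniformly in $\theta$. For $\theta=\bar\theta$ it fixes $\bar p_u$. For $\theta$ near $\bar\theta$ it therefore has a fixed point near $\bar p_u$. This gives a point of $W^{cs}\cap W^{cu}$ over $\theta$. The point is close to $p$, so its energy is below $h$.
\end{proof}

\begin{remark}\label{rem:fiber}
In the setting of \cite{CR} and for $\|\theta\|\le R-v$, the whole fiber $\{\theta\}\times\bar B_u^r\times\bar B_s^r$ lies in $N\cap\{H<h\}$, and $\psi=p_u/r$ on $\|p_u\|=r$. The argument above then defines $w^{cs}(\theta,\cdot)$ and $w^{cu}(\theta,\cdot)$ on the full balls. The contraction has a fixed point, so $\theta\in\Theta$.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

We first construct the splitting over the compact invariant set $I=W^{cs}\cap W^{cu}$, which contains $\Lambda$.

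\begin{lemma}\label{lem:split}
Over $I$ there is a continuous invariant splitting $E^u\oplus E^c\oplus E^s$, of dimensions $u,c,s$, which satisfies the estimates in point 2 of Theorem \ref{th:main}. The space $E^c_p$ is the graph of a linear map over $\R^c$, and
\begin{equation}\label{eq:Ec}
E^c_p=\{v:\ Q_h(D\Phi_tv)\le0\text{ and }Q_v(D\Phi_{-t}v)\le0\text{ for all }t\ge0\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v_t=D\Phi_t(p)v$ and $m(t)=\exp(-2\int_0^t\kappa(\Phi_{t'}p)\,dt')$. For each of the three forms in Lemma \ref{lem:two},
\begin{equation}\label{eq:mono}
\tfrac{d}{dt}\big(m(t)Q(v_t)\big)\ge2\varepsilon\,m(t)\|v_t\|^2.
\end{equation}
Consider the invariant linear spaces
\[
E^{cs}_p=\Big\{v:\int_0^\infty m\|v_t\|^2dt<\infty\Big\},\qquad E^u_p=\Big\{v:\int_{-\infty}^0m\|v_t\|^2dt<\infty\Big\}.
\]
If $Q(v_t)\le0$ for all $t\ge0$, then integration of (\ref{eq:mono}) gives $v\in E^{cs}_p$. If $Q(v_t)>0$ at some time, then $m\|v_t\|^2$ is bounded away from zero afterwards, and $v\notin E^{cs}_p$. Together with the same argument for negative times, this shows that for each of the three forms
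\[
E^{cs}_p=\{v:Q(v_t)\le0\text{ for }t\ge0\},\qquad E^u_p=\{v:Q(v_t)\ge0\text{ for }t\le0\}.
\]
In particular $Q_h\le-\varepsilon\|\cdot\|^2$ on $E^{cs}$ and $Q_h\ge\varepsilon\|\cdot\|^2$ on $E^u$.

The cone $Q_h\ge0$ is forward invariant and the cone $Q_h\le0$ is backward invariant. Transport the subspace $\{\theta=0,\,p_s=0\}$ from $\Phi_{-t}p$ to $p$, and the subspace $\{p_u=0\}$ from $\Phi_tp$ to $p$. Subsequential limits as $t\to\infty$ lie in $E^u_p$ and $E^{cs}_p$ respectively. Hence $\R^n=E^u_p\oplus E^{cs}_p$, with $\dim E^u_p=u$. Both bundles are closed and of constant dimension, so they are continuous.

Since $Q_h$ is uniformly definite on each bundle, (\ref{eq:mono}) gives $L_0,\delta>0$ such that for $t\ge0$
\[
L_0\|v_t\|\ge e^{\delta t}m(t)^{-1/2}\|v\|\ \text{ on }E^u,\qquad\|v_t\|\le L_0m(t)^{-1/2}\|v\|\ \text{ on }E^{cs}.
\]
Here $m(t)\le1$. Reversing time gives $\R^n=E^s\oplus E^{cu}$ with the analogous bounds. Vectors in $E^s$ decay exponentially, so $E^s\subset E^{cs}$, and likewise $E^u\subset E^{cu}$. Thus $E^c=E^{cs}\cap E^{cu}$ completes the splitting and satisfies (\ref{eq:Ec}). By (\ref{eq:sum}) we have $\varepsilon\|v\|^2\le\|\theta(v)\|^2$ on $E^c$, so $E^c$ is a graph.
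\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Points 1 and 2.} Suppose that $p_j\to p$ in $\Lambda$ and $(p_j-p)/\|p_j-p\|\to v$. Apply (\ref{eq:lip}) to $\Phi_tp_j$ and $\Phi_tp$, divide by $\|p_j-p\|^2$ and pass to the limit. This gives $Q_h(D\Phi_tv)\le0$. In the same way $Q_v(D\Phi_{-t}v)\le0$, so $v\in E^c_p$. The Lipschitz function $\chi$ from Lemma \ref{lem:graph} is therefore differentiable, and the graph of its derivative is $E^c_p$. Lemma \ref{lem:split} gives the continuity of the derivative and the estimates.

\emph{Point 3.} Consider the $\omega$-orthogonal complements
\[
G^u=(E^c\oplus E^u)^\omega,\qquad G^c=(E^u\oplus E^s)^\omega,\qquad G^s=(E^c\oplus E^s)^\omega.
\]
The invariant form $\omega$ identifies them with the duals of $E^s$, $E^c$, $E^u$, and $D\Phi_t$ acts on them as the inverse adjoint. So $G^u\oplus G^c\oplus G^s$ is a dominated splitting over $I$, ordered in the same way as $E^u\oplus E^c\oplus E^s$. The dimensions agree because $u=s$. A dominated splitting is determined by its ordered dimensions \cite[Appendix B]{BDV}. Hence $G^c=E^c$, which means that $\omega$ is nondegenerate on $T\Lambda$.

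As $F$ is tangent to $\Lambda$, the critical points of $H|_\Lambda$ are zeros of $F$. So $p_0$ is the only one. The sets $\Lambda\cap\{H\le h'\}$ with $h'<h$ are compact, hence $H$ attains a minimum on each component of $\Lambda$. It follows that $\Lambda$ is connected and that $p_0$ is the strict global minimum.

The form $D^2H(p_0)=\omega(DF(p_0)\cdot,\cdot)$ is nondegenerate on $E^c_{p_0}$. By minimality it is positive definite there. The eigenvalues of $DF(p_0)$ on $E^c_{p_0}$ are thus imaginary, and by point 2 this space is the center subspace.

Place $p_0$ at the origin and put $f(\theta)=H(\theta,\chi(\theta))$. With $v=(\theta,D\chi(0)\theta)$ we have
\[
Df(\theta)\theta=D^2H(p_0)(v,v)+o(\|\theta\|^2),
\]
which is positive for small $\theta\ne0$. So the levels of $f$ just above the minimum are radial $C^1$ graphs over $S^{c-1}$. Choose a smooth vector field $Z$ on $\Theta\setminus\{0\}$ with $Df\cdot Z>0$. By compactness of the sublevel sets, each orbit of $Z$ crosses every level in $(H(p_0),h)$, exactly once and transversally. All these levels are therefore $C^1$ spheres, and $\Theta$ is homeomorphic to the open cone over $S^{c-1}$.

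\emph{Point 4.} Now $c=2$ and each level is a periodic orbit. Within its energy surface this orbit has only the multipliers from $E^u$ and $E^s$, so it is hyperbolic. By the analytic implicit function theorem it belongs to an analytic cylinder of periodic orbits, parameterized by the energy. At $p_0$ we use the Lyapunov--Moser theorem \cite{Mo}: through a saddle-center of an analytic Hamiltonian with two degrees of freedom there passes an analytic disc filled with periodic orbits. Since $\Lambda$ lies in the interior of $N$, a sufficiently narrow cylinder and a sufficiently small disc lie in $\Lambda$. They are open in $\Lambda$ because the dimensions agree. Hence $\chi$ is analytic.
\end{proof}

\section{Center manifold around $L_1$ in the spatial problem}\label{sec:rtbp}

We state the result in Section \ref{sec:eq}. In Section \ref{sec:pot} we estimate the potential, in Section \ref{sec:cones} we verify the cone conditions, and in Section \ref{sec:block} we construct the block. Decimal constants in the proofs are exact, and all inequalities can be checked by hand.

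\subsection{Restricted Three Body Problem}\label{sec:eq}

In the rotating frame, primaries with masses $1-\mu$ and $\mu\le1/2$ rest at $(\mu,0,0)$ and $(\mu-1,0,0)$. Let $\widetilde\Omega$ be the sum of $(X^2+Y^2)/2$ and their Newtonian potentials. A massless particle obeys
\[
\ddot X-2\dot Y=\widetilde\Omega_X,\qquad\ddot Y+2\dot X=\widetilde\Omega_Y,\qquad\ddot Z=\widetilde\Omega_Z.
\]
This is a Hamiltonian system with energy $H=(\dot X^2+\dot Y^2+\dot Z^2)/2-\widetilde\Omega$. The equilibrium $L_1$ lies between the primaries, at distance $\gamma\in(0,1/2]$ from the smaller one. We use the customary scaling \cite{JM}
\[
X=-\gamma x+\mu-1+\gamma,\qquad Y=-\gamma y,\qquad Z=\gamma z,
\]
and write $q=(x,y,z)$, $\eta=(y,z)$ and $\rho=\|\eta\|$. Define a compact convex region $\cR$ by
\begin{align*}
\text{Case I }(\gamma\le\tfrac13):\quad&\cR=\{x\le\tfrac16,\ \ (1-x)^2+\rho^2\le\tfrac75,\ \ \rho\le0.44,\ \ \rho\le\tfrac12(1-x)\},\\
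\text{Case II }(\gamma>\tfrac13):\quad&\cR=\{|x|\le\tfrac17,\ \ \rho^2\le0.15\}.
\end{align*}

\begin{theorem}\label{th:rtbp}
Let $\mu\in(0,1/2]$. Let $\Lambda$ be the set of initial conditions with $H<H(L_1)+\gamma^2/5$ for which $q(t)\in\cR$ for all $t\in\R$.
\begin{enumerate}
\item $\Lambda$ is a center manifold of $L_1$. It is a normally hyperbolic symplectic manifold, homeomorphic to an open four dimensional ball, and a $C^1$ graph over the variables $(y,z,\dot y-x,\dot z)$.
\item For $H(L_1)<h'<H(L_1)+\gamma^2/5$, the set $\Lambda\cap\{H=h'\}$ is $C^1$ diffeomorphic to $S^3$.
\item The planar part $\Lambda\cap\{z=\dot z=0\}$ is a real analytic disc. It meets each of these energy levels in exactly one periodic orbit, which is hyperbolic in the planar problem.
\end{enumerate}
\end{theorem}

\begin{remark}
The following values serve only for comparison. In the Sun--Earth system $\gamma^2/5\approx2.0\cdot10^{-5}$, while the energy reached in \cite{CR} exceeds $H(L_1)$ by about $3.2\cdot10^{-6}$. In the Sun--Jupiter system $H(L_2)-H(L_1)\approx0.14\gamma^2$, so the theorem covers the whole interval between the first two critical energies.
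\end{remark}

\subsection{Bounds on the potential}\label{sec:pot}

Put
\[
a=\frac{\mu}{\gamma^3},\qquad b=\frac{1-\mu}{(1-\gamma)^3},\qquad c_2=a+b,\qquad\sigma=\frac{\gamma}{1-\gamma}.
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:par}
We always have $3\le a\le4.4$ and $1\le b\le a$. In Case I
\[
\sigma\le\tfrac12,\qquad\tfrac13\le\tfrac ba\le\tfrac{13}{19},\qquad b\ge1+\tfrac83\sigma,\qquad2c_2+1\ge3a+b\sigma.
\]
In Case II we have $\frac12\le\sigma\le1$, $c_2\ge7$ and $b\ge2.8$.
\end{lemma}

Let the index $1$ refer to the smaller primary and the index $2$ to the larger one. Set $(w_1,t_1)=(a,1)$, $(w_2,t_2)=(b,-\sigma)$ and
\[
\xi_i=1-t_ix,\quad r_i^2=\xi_i^2+t_i^2\rho^2,\quad k_i=r_i^{-3},\quad S_i=\frac{t_i^2\rho^2}{r_i^2},\quad T_i=\frac1{t_i^2}\Big(\frac1{\xi_i}-\frac1{r_i}\Big).
\]
The scaled equations are $\ddot x-2\dot y=\Omega_x$, $\ddot y+2\dot x=\Omega_y$, $\ddot z=\Omega_z$, with
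\begin{equation}\label{eq:Omega}
\Omega=\tfrac12(x^2+y^2)+aU_1+bU_2,\qquad U_i=\frac{r_i^{-1}-1-t_ix}{t_i^2}=\frac{x^2}{\xi_i}-T_i.
\end{equation}
The scaled energy is $\cE=\|\dot q\|^2/2-\Omega=(H-H(L_1))/\gamma^2$. The involution
\[
\cS(x,y,z,\dot x,\dot y,\dot z)=(x,-y,z,-\dot x,\dot y,-\dot z)
\]
reverses time and preserves $\cE$ and $\cR$.

Since $T_i=\frac12\int_0^{\rho^2}(\xi_i^2+t_i^2\tau)^{-3/2}d\tau$, Jensen's inequality gives
\begin{equation}\label{eq:T}
T_i\ge\tfrac12\rho^2\big(\xi_i^2+\tfrac12t_i^2\rho^2\big)^{-3/2}\ge\tfrac12\rho^2k_i.
\end{equation}
Also $\partial_xT_i=t_iT_i(\xi_i^{-1}+r_i^{-1}+\xi_ir_i^{-2})$, so that
\begin{equation}\label{eq:Tx}
0\le\operatorname{sign}(t_i)\,\partial_xT_i\le3T_i/\xi_i.
\end{equation}
The second derivatives of $\Omega$ will be expressed through
\[
K=ak_1+bk_2-1,\qquad J=ak_1S_1+bk_2S_2,\qquad C=K-3J.
\]

\begin{lemma}\label{lem:reg}
On $\cR$ we have $\xi_i\ge5/6$ and $w_ik_i(1-S_i)\ge1$ for $i=1,2$, and
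\[
1.8\le K\le12,\qquad C\ge\max(1.05,\ 0.4K).
\]
In Case I we also have $\xi_2\ge0.908$.
\end{lemma}

\begin{proof}
The bounds on $\xi_i$ follow from the definition of $\cR$; in Case I we use $x>-0.184$ and $\sigma\le1/2$. One of the $\xi_i$ is at least $1$, so $K\le4.4(1+1.2^3)-1<12$. The inequality $C\ge0.4K$ is equivalent to
\begin{equation}\label{eq:five}
ak_1(1-5S_1)+bk_2(1-5S_2)\ge1.
\end{equation}

\emph{Case I.} We have $S_2\le0.44^2\sigma^2/0.81\le0.12\sigma$. Moreover $r_2^2\le(1+\sigma/6)^2+0.44^2\sigma^2\le1+0.45\sigma$, so $k_2\ge1-0.68\sigma$. Therefore
\[
bk_2(1-5S_2)\ge(1+\tfrac83\sigma)(1-0.68\sigma)(1-0.6\sigma)\ge1,
\]
because the product is log-concave on $[0,1/2]$, with end values $1$ and $1.078$. For the smaller primary $S_1\le1/5$ and $k_1\ge1.4^{-3/2}>0.6$. This gives (\ref{eq:five}), the bounds on $w_ik_i(1-S_i)$, the bound $K\ge1.8$, and $C\ge3k_1(1-3S_1)$.

If $r_1\le1$, then $C\ge1.2$. If $r_1\ge1$, then $C\ge3(r_1^2-0.5808)r_1^{-5}$. This function decreases for $r_1\ge1$ and exceeds $1.05$ at $r_1^2=1.4$.

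\emph{Case II.} Here $6/7\le\xi_i\le8/7$ and $k_i>0.56$. With $\tau=t_i^2\rho^2\le0.15$, the expression
\[
k_i(1-5S_i)=(\xi_i^2-4\tau)(\xi_i^2+\tau)^{-5/2}
\]
is positive and decreases in $\tau$. So it is at least $(R-0.75)R^{-5/2}$, where $R=\xi_i^2+0.15\in[0.884,1.457]$. This function first increases and then decreases, and it exceeds $0.18$ at both ends. As $c_2\ge7$, we obtain (\ref{eq:five}). Finally $w_ik_i(1-S_i)\ge2.8\cdot0.56\cdot0.8>1$ and $K\ge7\cdot0.56-1=2.92$, so that $0.4K>1.05$.
\end{proof}

By (\ref{eq:T}), the lemma implies
\begin{equation}\label{eq:centrif}
w_iT_i\ge y^2/2\qquad\text{on }\cR,\quad i=1,2.
\end{equation}

\subsection{Aligned coordinates and cone conditions}\label{sec:cones}

Let $e=(1,0)\in\R^2$. We introduce the linear coordinates
\[
P=\dot x-3y,\quad\zeta=\tfrac13(\dot\eta-xe),\quad p_u=\tfrac12(x+P),\quad p_s=\tfrac12(x-P),\quad\theta=\sqrt{3/2}\,(\eta,\zeta),
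\]
and take $\alpha_h=\alpha_v=\beta_h=\beta_v=1$. Then
\begin{equation}\label{eq:Q}
Q_h=xP-\tfrac32(\|\eta\|^2+\|\zeta\|^2),\qquad Q_v=Q_h\circ\cS.
\end{equation}

\begin{lemma}\label{lem:cones}
The cone conditions hold at every point of the phase space with $q\in\cR$.
\end{lemma}

\begin{proof}
By reversibility it suffices to consider $Q_h$.

\emph{The Hessian.} We have $D^2U_i=k_i(3n_in_i^T-\mathrm{Id})$, where $n_i=(\xi_i,-t_i\eta)/r_i$. Let $\hat\eta$ be a unit vector parallel to $\eta$. Then
\[
A:=\Omega_{xx}=K+C+3,\qquad M:=-D^2_\eta\Omega=(K+1)\mathrm{Id}-3J\hat\eta\hat\eta^T-ee^T.
\]
The vector $B:=\nabla_\eta\Omega_x$ is parallel to $\hat\eta$. It is a sum of two vectors with opposite directions and with lengths $3w_ik_i\sqrt{S_i(1-S_i)}$, so $\|B\|$ is at most the larger of these lengths.

The two numbers $w_ik_i(1-S_i)$ add up to $K+1-J$. By Lemma \ref{lem:reg} each of them is at most $K-J$. Each length also equals $3w_i\xi_i^{-3}\sqrt{S_i}(1-S_i)^2$, which is at most $3\cdot4.4\cdot1.728\cdot0.287$. We obtain
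\begin{equation}\label{eq:B}
\|B\|^2\le9J(K-J)=(K-C)(2K+C),\qquad\|B\|^2\le43.
\end{equation}

\emph{Reduction to a scalar inequality.} Fix the base point, and let $x,P,\eta,\zeta$ now denote the components of a tangent vector, with $y=\eta_1$. The variational equations are
\begin{align*}
\dot x&=P+3y,&\dot P&=(A-1)x+B\cdot\eta-3\zeta_1,\\
\dot\eta&=3\zeta+xe,&\dot\zeta&=-(P+3y)e+\tfrac13(xB-M\eta).
\end{align*}
They give
\[
\dot Q_h=P^2+3(P-x)(y+\zeta_1)+(A-1)x^2+xB\cdot(\eta-\zeta)+\zeta\cdot(M-9\,\mathrm{Id}+9ee^T)\eta.
\]
Substituting $\eta=f+g$ and $\zeta=f-g$, we find
\begin{align*}
\dot Q_h-2\kappa Q_h={}&(P+3f_1-\kappa x)^2+(A-1-\kappa^2)x^2\\
&+6(\kappa-1)xf_1+f\cdot\big(M+(6\kappa-9)\mathrm{Id}\big)f\\
&+2xB\cdot g+g\cdot\big((6\kappa+9)\mathrm{Id}-9ee^T-M\big)g.
\end{align*}
The matrix in the second line is at least $(6\kappa+C-9)\mathrm{Id}$. The matrix in the third line is at least $(6\kappa-K)\mathrm{Id}+3J\hat\eta\hat\eta^T$, which has the eigenvalue $6\kappa-C$ in the direction of $B$. Completing the squares in $f$ and $g$, we see that the form is positive definite if $6\kappa>K$, $6\kappa+C>9$ and
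\[
\Psi:=K+C+2-\kappa^2-\frac{9(\kappa-1)^2}{6\kappa+C-9}-\frac{\|B\|^2}{6\kappa-C}>0.
\]

\emph{The range $K\le5.5$.} Take $\kappa=3/2$. The first two requirements hold, and the first bound in (\ref{eq:B}) gives
\[
4(9-C)\Psi\ge37C-\frac{81}{C}+4K(9-2K).
\]
The right side increases with $C$. For $1.8\le K\le2.7$ we use $C\ge1.05$ and $K(9-2K)\ge9.72$, and obtain at least $38.85-77.15+38.88>0$. For $2.7\le K\le5.5$ we use $C\ge0.4K$, and obtain at least $50.8K-8K^2-202.5/K$. This function is concave, and its end values exceed $3.8$ and $0.5$.

\emph{The range $5.5\le K\le12$.} Now $2.2\le C\le12$ and $K-C\le7.2$. Take $\kappa=(C+8)/6$. The first two requirements hold again, and
\[
\Psi\ge7.5+C-\frac{(C+8)^2}{36}-\frac{(C+2)^2}{4(2C-1)}-\frac{43}{8}.
\]
This function is concave on $[2.2,12]$, and its end values exceed $0.13$ and $0.88$.
\end{proof}

\subsection{Construction of the block}\label{sec:block}

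By a \emph{wall} we mean the face $x=1/6$ of $\cR$ in Case I, and either of the faces $x=\pm1/7$ in Case II. As in Conley's construction, an orbit tangent to a wall bends away from the region.

\begin{lemma}\label{lem:wall}
If $q$ lies on a wall, $\cE\le1/5$ and $\dot x=0$, then $x\ddot x>0$.
\end{lemma}

\begin{proof}
Let $d=|x|$ and $V=\|\dot q\|$, and let $j$ be the index with $t_jx>0$. The value of $\Omega$ at $(x,0,0)$ is $\Omega_0=d^2(\frac12+\sum w_i/\xi_i)$. By (\ref{eq:Omega}), and by (\ref{eq:centrif}) for the other index,
\[
w_jT_j\le\tfrac15+\Omega_0-\tfrac12V^2.
\]
Together with (\ref{eq:Tx}) this gives
\[
\operatorname{sign}(x)\,\ddot x\ge d\Big(1+\sum w_i(\xi_i^{-1}+\xi_i^{-2})\Big)-\frac{3}{1-d}\Big(\frac15+\Omega_0-\frac{V^2}{2}\Big)-2V.
\]
The terms containing $V$ add up to at least $-2(1-d)/3$.

For $d=1/6$ the right side is therefore at least
\[
\sum w_i\Big(\frac{1}{15\xi_i}+\frac{1}{6\xi_i^2}\Big)-1.16.
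\]
The first summand is $0.32a\ge0.96$. The second is at least $7/30$, because $\xi_2\ge1$ and $b\xi_2^{-3}\ge bk_2\ge1$. So the total is positive.

For $d=1/7$ we use $\xi_i\le8/7$ and $c_2\ge7$. The right side is at least
\[
\sum w_i\Big(\frac{1}{14\xi_i}+\frac{1}{7\xi_i^2}\Big)-1.17\ge\frac{11}{64}c_2-1.17>0.\qedhere
\]
\end{proof}

\subsubsection{Comparable masses}

\begin{lemma}\label{lem:II}
In Case II the set $N=\{q\in\cR,\ \cE\le1/5\}$ is an aligned block at energy $\cE=1/5$.
\end{lemma}

\begin{proof}
We claim that $\Omega<-1/5$ on the side $\rho^2=0.15$ of $\cR$. Since $\Omega_{xx}=K+C+3>0$, it suffices to check this at $x=\pm1/7$. Let $t_jx>0$ and $t_ix<0$. As $1/2\le|t_j|\le1$, we have $\xi_j^2+0.075t_j^2\le0.881$. From (\ref{eq:Omega}) and (\ref{eq:T}),
\[
U_j\le\tfrac1{42}-0.075\cdot0.881^{-3/2}<-0.066,\qquad U_i\le\tfrac1{49}-0.075\cdot1.382^{-3/2}<-0.025.
\]
Hence $\Omega\le0.086-0.025\cdot7-0.041\cdot2.8<-1/5$.

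So points of $N$ reach the boundary of $\cR$ only at the walls. By Lemma \ref{lem:wall},
\[
N^-=N\cap\{|x|=1/7,\ x\dot x\ge0\},\qquad N^+=\cS N^-,
\]
and (B1) holds. Put $\nu^-=\operatorname{sign}x$ and $\nu^+=\nu^-\circ\cS$. By (\ref{eq:Q}), on the cone $Q_h>0$ the coordinates $x$, $P$ and $p_u$ are nonzero and have the same sign. Since $x$ takes its extreme values on the walls, (B2) follows.
\end{proof}

\subsubsection{Small masses}

In Case I we close the block on the side of the larger primary with a level set of the linear unstable coordinate. The positive eigenvalue $\lambda$ at $L_1$ satisfies
\[
(\lambda^2-2c_2-1)(\lambda^2+c_2-1)+4\lambda^2=0,\qquad\lambda^2=\tfrac12\Big(c_2-2+\sqrt{9c_2^2-8c_2}\Big).
\]
Put
\[
\alpha=\frac{2\lambda}{\lambda^2+c_2-1},\qquad\beta=2-\lambda\alpha,\qquad\ell=x+\frac{\dot x+\alpha\dot y-\beta y}{\lambda+2\alpha},\qquad\varpi=\frac{\lambda+2\alpha}{\alpha}.
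\]
Then $\lambda(\lambda+2\alpha)=2c_2+1$ and $\lambda\beta=\alpha(c_2-1)$. Differentiating $\ell$ gives
\begin{equation}\label{eq:ell}
\dot\ell=\lambda\Big(\ell+\frac{\Gamma(q)}{2c_2+1}\Big),\qquad\Gamma=\Omega_x-(2c_2+1)x+\alpha\big(\Omega_y+(c_2-1)y\big).
\end{equation}
We shall use the bounds
\begin{equation}\label{eq:const}
\lambda^2\ge6,\qquad\alpha^2\le0.3,\qquad0<\beta\le\tfrac23,\qquad\lambda+2\alpha\ge3.5,\qquad\varpi^2\ge11c_2.
\end{equation}
Indeed, $c_2\ge4$ and $\lambda^2\ge2c_2-2$. Hence $\alpha\le2\lambda/(\lambda^2+3)$ and $4/3\le\lambda\alpha<2$, which yields the first four bounds. The last one follows from $9c_2^2-8c_2\ge7c_2^2$, since then $\varpi=(\lambda^2+c_2+3)/2\ge1+1.41c_2$.

\begin{lemma}\label{lem:bar}
In Case I we have $\dot\ell<\lambda(\ell+1/24)$ whenever $q\in\cR$.
\end{lemma}

\begin{proof}
By (\ref{eq:ell}) we need $\Gamma<(2c_2+1)/24$. Write $\xi=1-x$, $r^2=\xi^2+\rho^2$ and $k=r^{-3}$. Then $\Gamma(q)=aG(q)-(b/\sigma)G(-\sigma q)$, where
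\begin{gather*}
G=(2+k)\xi-3+\alpha y(1-k)=\varphi(r)-\frac{(2+k)\rho^2}{r+\xi}+\alpha y(1-k),\\
\varphi(r)=\frac{(1-r)^2(1+2r)}{r^2}.
\end{gather*}

Suppose that $\xi\ge0.9$. The function $(1-k)^2/\varphi=(1+r+r^2)^2/(r^4(1+2r))$ decreases, and it is below $4$ at $r=0.9$. Thus $\alpha\rho|1-k|\le\varphi+\alpha^2\rho^2$, and
\[
-G\le\Big(0.3+\frac{2+0.9^{-3}}{1.8}\Big)\rho^2\le2.2\rho^2.
\]
By Lemma \ref{lem:reg} this applies at the point $-\sigma q$. Hence
\[
\Gamma\le a\,(G+\vartheta\rho^2),\qquad\vartheta=2.2\,b\sigma/a<0.76.
\]

Now consider $q$ itself, where $5/6\le r\le\sqrt{1.4}$. Using $r+\xi\le2r$ and maximizing over $\rho$, we get
\[
G+\vartheta\rho^2\le\varphi(r)+\frac{0.075(1-k)^2}{L(r)-\vartheta},\qquad L(r)=\frac{2+k}{2r}>1.09.
\]
For $r\ge1$ we have $\varphi\le0.081$ and $1-k\le0.4$, so the right side is below $0.118$. For $r\le1$ we have $\varphi\le8/75$, $k\le1.728$ and
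\[
L-k-\tfrac12=\frac{(1-r)^3(1+r)}{2r^4}\ge0.
\]
The quotient $(k-1)^2/(k+\frac12-\vartheta)$ increases with $k\ge1$, so the right side is at most $0.1067+0.04/(2.228-\vartheta)$. This convex function of $\vartheta$ is below $1/8+\vartheta/80$ at $\vartheta=0$ and at $\vartheta=0.76$, hence also in between. In both ranges of $r$, Lemma \ref{lem:par} gives
\[
\Gamma<\frac a8+\frac{2.2\,b\sigma}{80}\le\frac{3a+b\sigma}{24}\le\frac{2c_2+1}{24}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:I}
In Case I the set
\[
N=\{q\in\cR,\ \ \cE\le\tfrac15,\ \ \ell\ge-\tfrac1{24},\ \ \ell\circ\cS\ge-\tfrac1{24}\}
\]
is an aligned block at energy $\cE=1/5$.
\end{lemma}

\begin{proof}
We first show that points of $N$ stay away from the three curved faces of $\cR$. Put $\beta_0=b/a$. By (\ref{eq:Omega}), (\ref{eq:centrif}) and $a\ge3$, every point of $N$ satisfies
\begin{equation}\label{eq:en}
\frac{\dot y^2}{2a}\le\frac1{15}+U_1+\Big(\frac{\beta_0}{\xi_2}+\frac16\Big)x^2.
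\end{equation}

\emph{The part $0\le x\le1/6$.} Here $\beta_0/\xi_2+1/6<0.86$. The function $U_1+0.86x^2$ decreases in $\rho$. For $\rho=5/12$ it is convex in $x$, and it is below $-0.069$ at $x=0$ and at $x=1/6$. So (\ref{eq:en}) forces $\rho<5/12$, which excludes all three faces.

\emph{The part $x=-d\le0$.} Adding the inequalities for $\ell$ and $\ell\circ\cS$ gives $\dot y\ge\varpi(d-1/24)$. Put $d_+=\max(d-1/24,0)$. From (\ref{eq:const}), (\ref{eq:en}) and $1/\xi_2\le1.11$,
\[
-U_1\le\tfrac1{15}+(1.11\beta_0+\tfrac16)d^2-5.5(1+\beta_0)d_+^2.
\]
The coefficient of $\beta_0$ is $1.11d^2-5.5d_+^2\le0.0025$, and $0\le\beta_0-1/3\le0.351$. Therefore
\begin{equation}\label{eq:far}
-U_1\le0.0677+0.54d^2-7.3d_+^2.
\end{equation}
Adding $d$ and maximizing over $d$ gives $1-1/r_1=d-U_1<0.151$. Since $1-1.4^{-1/2}>0.154$, the face $r_1^2=7/5$ is excluded.

Suppose that $\rho=0.44$. The second derivative of $1/r_1$ with respect to $d$ is $(2\xi_1^2-\rho^2)r_1^{-5}$, and it decreases for $d\ge0$. Taylor's formula at $d=0$ gives
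\[
-U_1\ge0.0846-0.2332d-0.581d^2.
\]
With (\ref{eq:far}) this implies $0.0169-0.2332d-1.121d^2+7.3d_+^2\le0$. But the minimum of the left side over $d\ge0$ exceeds $0.0009$. Hence $\rho<0.44<(1-x)/2$, and the other two faces are excluded.

\emph{Condition (B1).} By Lemma \ref{lem:bar}, the function $\ell$ strictly decreases where $\ell=-1/24$. By reversibility, $\ell\circ\cS$ strictly increases where $\ell\circ\cS=-1/24$. Together with Lemma \ref{lem:wall} this shows that $N^-=N_r\cup N_l$ and $N^+=\cS N^-$, where
\[
N_r=N\cap\{x=1/6,\ \dot x\ge0\},\qquad N_l=N\cap\{\ell=-1/24\}.
\]
These sets are closed, and all other points of $N$ with $\cE<1/5$ are interior.

\emph{Condition (B2).} On $N_r$ we have $|y|<5/12$ and
\[
\dot y^2\le2\big(\tfrac15+\tfrac1{72}+\tfrac{c_2}{30}\big)\le0.174c_2.
\]
By (\ref{eq:const}) it follows that $\ell\ge1/6-0.126-0.08>-1/24$ there. So $N_r$ and $N_l$ are disjoint. Put $\nu^-=1$ on $N_r$, $\nu^-=-1$ on $N_l$, and $\nu^+=\nu^-\circ\cS$.

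Within $N$, the linear function $x$ is maximal on $N_r$ and the linear function $\ell$ is minimal on $N_l$. It thus suffices to show that on the cone $Q_h>0$ the function $\ell$ has the common sign of $x$, $P$ and $p_u$. We have
\[
(\lambda+2\alpha)\ell=\big[P+(\lambda+3\alpha)x\big]+\big[(3-\beta)y+3\alpha\zeta_1\big].
\]
On the cone, the square of the first bracket is at least $4\lambda xP>14(y^2+\zeta_1^2)$. The square of the second is at most $11.7(y^2+\zeta_1^2)$. So the first bracket determines the sign.
\end{proof}

\subsection{Application of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:rtbp}]
Let $N$ be the block from Lemma \ref{lem:II} or Lemma \ref{lem:I}. Let $\cD$ be the product of $\cR$ and a large closed ball of velocities. The cone conditions hold on $\cD$ by Lemma \ref{lem:cones}.

The set $\Lambda$ in Theorem \ref{th:rtbp} is the trapped set of $N$. In Case II this is the definition. In Case I, an orbit which stays over $\cR$ has bounded velocity. If $\ell<-1/24$ at some time, then $\ell\to-\infty$ by Lemma \ref{lem:bar}, which is impossible. The same applies to the reversed orbit, so the orbit lies in $N$.

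On $\cR$ we have $\Omega_y=-Ky$, $\Omega_z=-(K+1)z$ and $\Omega_{xx}>0$. Hence $L_1$ is the only equilibrium in $N$, and it is nondegenerate. Theorem \ref{th:main} with $c=4$ and $u=s=1$ gives points 1 and 2. All the assumptions persist on the invariant subspace $z=\dot z=0$. There Theorem \ref{th:main} applies with $n=4$, and gives point 3.
\end{proof}

\section{Closing remarks, open questions}\label{sec:closing}

We have obtained the center manifold of $L_1$ in an explicit domain, for all mass ratios at once and with no approximation of the manifold as input. The price is that we locate the manifold much less precisely than a normal form enclosure does.

The constant $1/5$ is not optimal. In the Sun--Earth system halo orbits are observed numerically to appear near $\cE=1/3$, which our range does not reach. The fixed cones (\ref{eq:Q}) have little room to spare on the boundary of $\cR$, and cones which depend on the point seem to be the natural way to go further. In the spatial problem we have proved only $C^1$ smoothness. Explicit energy ranges for $C^k$ smoothness, and the analogous results at $L_2$ and $L_3$, are not addressed here.

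\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:par}]
The equilibrium equation $1-\mu-\gamma=(1-\mu)/(1-\gamma)^2-\mu/\gamma^2$ is linear in $\mu$. Solving it gives
\[
a=\frac{3-3\gamma+\gamma^2}{\Delta},\qquad b=\frac{1+\gamma+\gamma^2}{\Delta},\qquad\Delta=1-2\gamma+\gamma^2+2\gamma^3-\gamma^4>0.
\]
The ratio $b/a$ increases with $\gamma$. It takes the values $1/3$, $13/19$ and $1$ at $\gamma=0$, $1/3$ and $1/2$. Next,
\begin{align*}
(a-3)\Delta&=\gamma(3-2\gamma-6\gamma^2+3\gamma^3)>0,\\
(4.4-a)\Delta&=1.4-5.8\gamma+3.4\gamma^2+8.8\gamma^3-4.4\gamma^4.
\end{align*}
The last polynomial is convex on $[0,1/2]$. At $\gamma=0.4$ it has value $0.07456$ and slope $0.0176$, so it is positive on this interval. We also have $b=1+a\sigma(1-\gamma^2)$. This gives $b\ge1$, and $b\ge1+8\sigma/3$ in Case I. In that case, moreover,
\[
(2c_2+1-3a)\Delta=3\gamma+2\gamma^2+2\gamma^3-\gamma^4\ge3\gamma\ge\gamma\,\frac{1+\gamma+\gamma^2}{1-\gamma}=b\sigma\Delta.
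\]
Finally, $(c_2-7)\Delta=-3+12\gamma-5\gamma^2-14\gamma^3+7\gamma^4$ is concave on $[1/3,1/2]$, with end values $1/81$ and $7/16$. So in Case II we have $c_2\ge7$ and $b\ge\frac{13}{32}c_2>2.8$.
\end{proof}

\end{document}
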